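# The Latin Tableau Conjecture: six parts exactly, and all parts up to a logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Latin Tableau Conjecture asserts that every Young diagram has a Latin tableau whose type is its chromatic difference sequence δ. Chow and Tiefenbruck proved that the first four parts of δ can be attained. We prove that the first six can be attained, and that for every $s$ the first $s$ parts can be attained up to an additive $O(\log s)$, uniformly in the diagram. We also prove the fractional form of the conjecture in full. As consequences, the wide partition conjecture for free matroids holds with logarithmically many extra symbols, and every diagram has blow-ups that satisfy the Latin Tableau Conjecture exactly.

## 1. Introduction

Identify a partition λ with its diagram $\{(i,j): i\ge1,\ 1\le j\le\lambda_i\}$. A *line* is a row or a column. A set of cells is *$b$-bounded* if it has at most $b$ cells in each line, and a *matching* is a 1-bounded set. A *Latin tableau of shape λ and type μ* is a partition of λ into matchings (colours) of sizes $\mu_1\ge\mu_2\ge\cdots$.

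Let $\alpha_r$ be the largest size of a union of $r$ matchings in λ, and put $\delta_r=\alpha_r-\alpha_{r-1}$. Every type μ is *dominated* by δ, meaning that $\mu_1+\dots+\mu_r\le\alpha_r$ for all $r$. The **Latin Tableau Conjecture** [5, 6] says that every partition of $|\lambda|$ dominated by δ is a type.

A partition is *wide* exactly when δ equals the conjugate partition $\lambda'$ [5]. For wide λ the conjecture becomes the wide partition conjecture for free matroids: each row $i$ can be filled with $1,\dots,\lambda_i$ so that no column contains a repeat.

### Previous results

Chow and Tiefenbruck [6] proved that every λ has a Latin tableau with $\mu_c=\delta_c$ for $c\le4$. They also checked the conjecture for diagrams inside a $12\times12$ square. To my knowledge this is the best exact result for general shapes. For larger $c$, colouring by antidiagonals gives $\mu_c\ge\delta_c-(c-1)$.

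For wide shapes, the conjecture is known for two distinct row lengths (Chow, Fan, Goemans and Vondrák [5]), for three (Allsop, Kotlar and Wanless [3]), and for some further families ([5] and Daugherty et al. [7]). Aharoni, Berger, Guo and Kotlar [1] proved a weaker covering version.

### New results

**Theorem A (six parts).** Every λ has a Latin tableau with $\mu_c=\delta_c$ for all $c\le6$. More generally, 6 can be replaced by any $s$ such that each $c\le s$ satisfies $\delta_c\ge\delta_1-3$ or $\delta_c\le\delta_1-c+2$.

**Theorem B (all parts, up to a logarithm).** There is an absolute constant $C$ such that, for every λ and every $s\ge1$, some Latin tableau of shape λ has
$$\mu_c\ge\delta_c-C\log(2s)\qquad\text{for all }c\le s.$$

A *fractional packing* of sizes $\mu_1,\dots,\mu_s$ is a family of functions $x_1,\dots,x_s:\lambda\to\mathbb R_{\ge0}$ such that $\sum_c x_c\le1$ on each cell, each $x_c$ has all line sums at most 1, and $x_c$ has total mass $\mu_c$. If $|\mu|=|\lambda|$, the integer-valued packings are exactly the Latin tableaux of type μ.

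**Theorem C (the fractional conjecture).** Let μ be a partition of $|\lambda|$. A fractional packing of sizes μ exists if and only if δ dominates μ.

**Corollary D.** There is an absolute constant $C$ such that every wide λ can be filled with positive integers, with no repeat in any line, so that the entries in row $i$ are at most $\lambda_i+C\log(2\lambda_1)$.

Let $\lambda[m]$ be the diagram obtained by replacing each cell of λ with an $m\times m$ square.

**Corollary E.** For every λ there is an $m_0\ge1$ such that the Latin Tableau Conjecture holds for $\lambda[m]$ whenever $m_0$ divides $m$.

We also show that any two of the maxima $\alpha_r,\alpha_s$ can be attained simultaneously (Proposition 1). The full integral conjecture is not proved here.

## 2. Known facts

Throughout, $k=\delta_1$. For $i,j\ge0$, let $f(i,j)$ be the number of cells $(a,b)\in\lambda$ with $a>i$ and $b>j$.

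**(F1)** [6, §§2–3] We have $\alpha_r=\min_{i,j\ge0}\big(r(i+j)+f(i,j)\big)$. The sequence δ is weakly decreasing, $\delta_c\ge k-c+1$, and $\lambda_a\ge k+1-a$ for $a\le k$. Every partition of $|\lambda|$ dominated by a type is a type.

**(F2)** (König; de Werra [11]) A $b$-bounded set is a disjoint union of $b$ matchings whose sizes differ by at most one. In particular, $\alpha_b$ is the largest size of a $b$-bounded subset of λ.

**(F3)** (de Werra [11]) For each $m$, the edges of a bipartite multigraph can be split into $m$ classes so that, at each vertex, the degrees in the classes differ by at most one.

**(F4)** (Galvin [8]; stated in this form in [5]) Orient the line graph of a bipartite graph so that every clique is acyclic. If each edge has a list longer than its outdegree, then the edges can be properly coloured from their lists.

Any family of disjoint matchings extends to a Latin tableau by giving each remaining cell its own colour. So for Theorems A and B it suffices to find disjoint matchings of the stated sizes.

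## 3. Exact results

### Attaining two maxima at once

**Proposition 1.** Let $1\le r<s$ and $t=s-r$. There are disjoint sets $Y,X\subseteq\lambda$ such that $Y$ is $r$-bounded, $X$ is $t$-bounded, $|Y|=\alpha_r$ and $|Y|+|X|=\alpha_s$.

*Proof.* Call $(Y,X)$ *admissible* if it has all these properties except possibly $|Y|=\alpha_r$. Admissible pairs exist by the definition of $\alpha_s$. Take one with $|Y|$ maximum, and suppose that $|Y|<\alpha_r$.

Form a digraph on the rows and columns of λ. A cell $(u,v)$ gives

- an arc $v\to u$ of cost 0 if it lies in $Y$;
- an arc $u\to v$ of cost 0 if it lies in $X$;
- an arc $u\to v$ of cost 1 otherwise.

A *source* is a row with fewer than $r$ cells of $Y$, and a *sink* is a column with fewer than $r$ cells of $Y$. Since $Y$ is not a maximum $r$-bounded set, the augmenting path theorem gives a path from a source to a sink. Let $p$ be the least cost of such a path.

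If $p=0$, exchanging $X$ and $Y$ along the path gives an admissible pair with larger $|Y|$. Hence $p\ge1$. Keeping $Y$ fixed, choose $X$ so that $p$ is as small as possible.

Let $A$ be the set of vertices reachable from a source at cost 0. Let $B$ be the set of vertices from which a sink is reachable at cost at most $p-1$. These sets are disjoint, $A$ contains the sources, and $B$ contains the sinks. No arc of cost 0 leaves $A$ or enters $B$.

Call a cell $(u,v)\in\lambda\setminus(X\cup Y)$ *critical* if $u\in A$ and $v\in B$. The first arc of cost 1 on a cheapest path gives a critical cell.

**Step 1.** *If $(u,v)$ is critical, there is no $t$-bounded $X'\subseteq\lambda\setminus Y$ such that $(u,v)\in X'$, $|X'|\ge|X|$, and every cell of $X\setminus X'$ lies in row $u$ or column $v$.*

Suppose there is. By (F2), $|X'|=|X|$, so $(Y,X')$ is admissible. In the old digraph, take a simple path of cost 0 from a source to $u$, and a simple path of cost at most $p-1$ from $v$ to a sink. They lie in $A$ and $B$ respectively, so neither uses an arc leaving $u$ or entering $v$. Both therefore survive in the new digraph, at no greater cost. The arc $u\to v$ now has cost 0, contradicting the minimality of $p$.

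**Step 2.** *Let $(u,v)$ be critical. Then row $u$ and column $v$ each contain exactly $t$ cells of $X$. Moreover, $(u,v')\in X$ implies $v'>v$, and $(u',v)\in X$ implies $u'>u$.*

Suppose one of the two lines has fewer than $t$ cells of $X$. Add $(u,v)$ to $X$ and, if necessary, delete an old cell of $X$ from the other line. This contradicts Step 1.

Next suppose $(u,v')\in X$ with $v'<v$. Outside row $u$, column $v$ has $t$ cells of $X$ and column $v'$ has at most $t-1$. So some row $u'$ has $(u',v)\in X$ and $(u',v')\notin X$. The cell $(u',v')$ lies in λ because $v'<v$. It is not in $Y$, because $v'\in A$ and $u'\in B$. Replacing $(u,v'),(u',v)$ in $X$ by $(u,v),(u',v')$ contradicts Step 1. The last assertion is symmetric.

**Step 3.** Call a line *critical* if it contains a critical cell. For a critical column $v$ and a critical row $u$, put
$$h(v)=r-|\{w\in A:(w,v)\in Y\}|,\qquad h(u)=r-|\{w\in B:(u,w)\in Y\}|.$$

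Fix a critical column $v$. Let $R$ be the set of rows $u$ for which $(u,v)$ is critical. Let $Q$ be the set of columns of the cells of $X$ in these rows. Then $Q\subseteq A$, and Step 2 gives $|Q|\ge|R|$.

A column $v'\in Q$ is not a sink, so it contains exactly $r$ cells $(w,v')$ of $Y$, and each has $w\in A$. For each such $w$, the cell $(w,v)$ lies in λ because $v<v'$, and it is not in $X$ because $v\notin A$. Thus either $(w,v)\in Y$ or $w\in R$. So at least $h(v)$ of these rows $w$ lie in $R$. Since $Q\cap B=\varnothing$, we obtain
$$\sum_{u\in R}h(u)\ \ge\ |Y\cap(R\times Q)|\ \ge\ h(v)|Q|\ \ge\ h(v)|R|. \tag{1}$$

In particular, some critical row $u$ has $h(u)\ge h(v)$. The same argument applies with rows and columns exchanged, arcs reversed, and $A,B$ exchanged. So for each critical row, some critical column has at least as large a value of $h$.

The maximum of $h$ is therefore attained at a column $v$. It is positive, because a critical row is either a source or is entered by an arc from $A$. For this $v$, equality holds throughout (1), which has two consequences.

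- We have $|Q|=|R|$. Hence every cell of $X$ in a column of $Q$ lies in a row of $R$.
- Each $u\in R$ has exactly $h(u)$ cells of $Y$ in columns of $Q$. Hence it has $r$ cells of $Y$, all in columns of $Q\cup B$.

So the nonempty set $R\cup Q\subseteq A$ contains no source, and no arc of cost 0 enters it from the rest of $A$. This contradicts the definition of $A$. ∎

### Adding one more colour

**Lemma 2.** Let $r\ge1$, and suppose λ contains disjoint matchings of sizes $\delta_1,\dots,\delta_r$. If $\delta_{r+1}\le k-r+1$, then λ contains disjoint matchings of sizes $\delta_1,\dots,\delta_{r+1}$.

*Proof.* Choose the $r$ matchings so that their union $G$ minimizes $\sum_{(a,b)\in G}ab$. Suppose $\lambda\setminus G$ has no matching of size $\delta_{r+1}$. By König's theorem, it is covered by some $i$ rows and $j$ columns with
$$i+j\le\delta_{r+1}-1\le k-r.$$

Let $a_1\le i+1$ be the first row not in the cover. Its cells outside the $j$ chosen columns all lie in $G$. Hence
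$$j+r\ \ge\ \lambda_{a_1}\ \ge\ k+1-a_1\ \ge\ k-i\ \ge\ j+r.$$
Equality holds throughout, so the chosen rows are $1,\dots,i$. By symmetry the chosen columns are $1,\dots,j$. It follows that row $i+1$ has all $r$ colours in columns $j+1,\dots,j+r$, and that its first $j$ cells are uncoloured.

All $f(i,j)$ cells outside the cover lie in $G$. If $|G|\ge r(i+j)+f(i,j)$, then (F1) gives $\delta_{r+1}=\alpha_{r+1}-|G|\le i+j$, a contradiction. So, after transposing if necessary, some row $a\le i$ has a colour $c_0$ that does not occur in its columns $>j$.

For $t=1,2,\dots$, let $b_t>j$ be the column in which row $i+1$ has colour $c_{t-1}$. If $(a,b_t)$ is coloured, call its colour $c_t$ and continue. The map $c_{t-1}\mapsto c_t$ is injective and never takes the value $c_0$. So the process stops at an uncoloured cell $(a,b_m)$.

Exchange the contents of rows $a$ and $i+1$ in columns $b_1,\dots,b_m$. If row $a$ originally had colour $c_0$ in a column $b_0\le j$, exchange their contents in that column too; otherwise put $b_0=0$. The colours remain matchings of the same sizes. The sum being minimized decreases by $(i+1-a)(b_m-b_0)>0$, a contradiction. ∎

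### Proof of Theorem A

Let $r$ count the indices $c\le s$ with $\delta_c\ge k-1$, and let $r'$ count those with $\delta_c\ge k-3$. If $r<r'$, apply Proposition 1 to $r$ and $r'$. If $r=r'$, take a maximum $r$-bounded set $Y$ and $X=\varnothing$.

By (F2), split $Y$ into $r$ matchings and $X$ into $r'-r$ matchings, each as evenly as possible. The numbers $\delta_1,\dots,\delta_r$ differ by at most one and sum to $|Y|$. The numbers $\delta_{r+1},\dots,\delta_{r'}$ differ by at most one and sum to $|X|$. So the matchings have sizes exactly $\delta_1,\dots,\delta_{r'}$.

Each $c$ with $r'<c\le s$ satisfies $\delta_c\le k-c+2$, so Lemma 2 adds these colours one at a time.

Finally, the hypothesis always holds for $s=6$: if $c\le6$ and $\delta_c<k-3$, then $\delta_c\le k-4\le k-c+2$. ∎

## 4. The fractional conjecture

### A theorem on three-way tables

In this section arrays are indexed by finite intervals of integers. A nonnegative matrix $U$ is *reverse regular* if
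$$U(i,j)\,U(i',j')\le U(i,j')\,U(i',j)\qquad\text{whenever }i<i',\ j<j'.$$

Write $P\preceq U$ (the *concordance order*) if $P$ and $U$ have the same row sums and the same column sums, and
$$D(i,j):=\sum_{a>i,\ b>j}\big(U(a,b)-P(a,b)\big)\ge0\quad\text{for all }i,j.$$
In this situation, summation by parts gives, for every matrix φ,
$$\sum_{i,j}(U-P)(i,j)\,\varphi(i,j)=\sum_{i,j}D(i,j)\,\Delta\varphi(i,j). \tag{2}$$
Here $\Delta\varphi(i,j)=\varphi(i,j)+\varphi(i+1,j+1)-\varphi(i,j+1)-\varphi(i+1,j)$, and the right-hand sum omits the last row and column.

For a three-dimensional array $x$, let $x_{12},x_{13},x_{23}$ be the matrices obtained by summing over the omitted coordinate.

**Theorem 3.** Let $U_{12},U_{13},U_{23}$ be reverse regular. Suppose some array $y\ge0$ satisfies $y_{ab}\preceq U_{ab}$ for all three pairs $ab$. Then some array $x\ge0$ satisfies $x_{ab}=U_{ab}$ for all three pairs.

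*Proof.* **The positive case.** Assume first that all entries of $y$ and of the $U_{ab}$ are positive. Let $x$ maximize the entropy $-\sum x\log x$ on the compact convex set
$$\mathcal K=\{x\ge0:\ x_{ab}\preceq U_{ab}\text{ for all three pairs}\}.$$
All entries of $x$ are positive, since otherwise a small step towards $y$ would increase the entropy. By symmetry it suffices to prove that $P:=x_{12}$ equals $U:=U_{12}$.

Suppose $D(i,j)>0$, and fix two values $c,d$ of the third coordinate. Subtract a small $\varepsilon>0$ from $x$ at
$$(i,j+1,c)\quad\text{and}\quad(i+1,j,d),$$
and add ε at
$$(i,j,\max(c,d))\quad\text{and}\quad(i+1,j+1,\min(c,d)).$$

This move stays in $\mathcal K$. It preserves all one-dimensional marginals. The only tail sum of $x_{12}$ that changes is the one at $(i,j)$, where there is slack. If $c\ge d$, then $x_{13}$ is unchanged and the tail sums of $x_{23}$ weakly decrease. If $c<d$, then $x_{23}$ is unchanged and the tail sums of $x_{13}$ weakly decrease.

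Put $a_c=x(i,j+1,c)$, $b_c=x(i+1,j,c)$, $p_c=x(i,j,c)$ and $q_c=x(i+1,j+1,c)$. The derivative of the entropy along the move is at most zero, so
$$a_cb_d\le p_{\max(c,d)}\,q_{\min(c,d)}\quad\text{for all }c,d. \tag{3}$$
We claim that
$$\Big(\sum a_c\Big)\Big(\sum b_c\Big)\le\Big(\sum p_c\Big)\Big(\sum q_c\Big). \tag{4}$$

This is the four functions theorem of Ahlswede and Daykin [2] on a chain, and the proof is short. For $c<d$ put $\xi=a_cb_d$, $\zeta=a_db_c$, $\rho=p_dq_c$ and $\tau=p_cq_d$. By (3), $\xi,\zeta\le\rho$ and $\xi\zeta\le\rho\tau$. Expanding $(\rho-\xi)(\rho-\zeta)\ge0$ gives $\xi+\zeta\le\rho+\tau$. Summing over $c<d$ and adding the inequalities $a_cb_c\le p_cq_c$ proves (4).

Inequality (4) says that $\Delta\log P(i,j)\ge0$. Reverse regularity gives $\Delta\log U(i,j)\le0$. So $\varphi=\log(P/U)$ has $\Delta\varphi\ge0$ wherever $D>0$, and (2) yields
$$\sum(U-P)\log(P/U)\ge0.$$
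Each summand is negative unless the corresponding entries of $P$ and $U$ agree. Hence $P=U$.

**The general case.** We may assume $y\ne0$. For $0<\theta<1$, define on each of the three index sets the matrix
$$K(a,i)=\theta^{(a-i)^2}\Big/\sum_{a'}\theta^{(a'-i)^2}.$$
Call these matrices $K_1,K_2,K_3$. Each is positive, has column sums 1 and nonnegative $2\times2$ minors, and tends to the identity as $\theta\to0$.

For fixed $a$, the function $g(i)=\sum_{a'>a}K(a',i)$ is nondecreasing. Indeed, for $i<i'$ the difference
$$g(i')-g(i)=(1-g(i))\,g(i')-(1-g(i'))\,g(i)$$
is a sum of $2\times2$ minors of $K$.

Put $y^\theta=(K_1\otimes K_2\otimes K_3)y$ and $U^\theta_{ab}=K_aU_{ab}K_b^{\mathsf T}$. These are positive, and $U^\theta_{ab}$ is reverse regular by the Cauchy–Binet formula. The matrix $U^\theta_{ab}-y^\theta_{ab}$ has zero line sums. Each of its tail sums has the form
$$\sum_{i,j}(U_{ab}-y_{ab})(i,j)\,g(i)\,\tilde g(j)$$
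with $g,\tilde g$ nondecreasing, and so is nonnegative by (2). Thus $y^\theta_{ab}\preceq U^\theta_{ab}$.

The positive case gives arrays $x^\theta\ge0$ with marginals $U^\theta_{ab}$. Their total mass is constant, and any limit point as $\theta\to0$ is the required $x$. ∎

### Proof of Theorem C

In a fractional packing, the first $r$ colours have total mass at most $r(i+j)+f(i,j)$ for all $i,j$. So dominance is necessary by (F1).

Conversely, let δ dominate $\mu=(\mu_1,\dots,\mu_s)$. Then $\alpha_s=|\lambda|$, so every line of λ has length at most $s$. Choose $n$ with $\lambda\subseteq\{1,\dots,n\}^2$. We add a row 0 and a column 0 to record the lines that a colour misses.

For $1\le i,j\le n$ and $1\le c\le s$, define
$$U(i,j)=\mathbf 1_{(i,j)\in\lambda},\qquad U(i,0)=s-\lambda_i,\qquad U(0,j)=s-\lambda'_j,\qquad U(0,0)=0,$$
$$V(i,c)=1,\qquad V(0,c)=n-\mu_c.$$

The matrix $V$ is reverse regular because μ is weakly decreasing. For $U$, take $i<i'$ and $j<j'$. The required inequality is trivial if $(i',j')\notin\lambda$ or if $i=j=0$. Otherwise it reads $1\le1$, or $s-\lambda_i\le s-\lambda_{i'}$, or $s-\lambda'_j\le s-\lambda'_{j'}$. So $U$ is reverse regular too.

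Now place each colour on an antidiagonal, ignoring collisions. That is, let $y(\cdot,\cdot,c)$ be the indicator of the positions
$$(i,\mu_c+1-i)\ \ (1\le i\le\mu_c),\qquad (i,0)\text{ and }(0,i)\ \ (\mu_c<i\le n).$$
Then $y_{13}=y_{23}=V$. In both $y_{12}$ and $U$, row 0 and column 0 have sum $ns-|\lambda|$, and all other lines have sum $s$.

Given $i,j\ge0$, let $r$ be the number of parts of μ exceeding $i+j$. By dominance and (F1),
$$\sum_{a>i,\ b>j}y_{12}(a,b)=\sum_{c\le r}(\mu_c-i-j)\le\alpha_r-r(i+j)\le f(i,j).$$
Hence $y_{12}\preceq U$.

Theorem 3 gives $x\ge0$ with $x_{12}=U$ and $x_{13}=x_{23}=V$. Restrict each $x(\cdot,\cdot,c)$ to $i,j\ge1$. These restrictions are supported on λ, sum to 1 on each cell, and have line sums at most 1. Since $x(0,0,c)=0$, the $c$-th has mass $n-(n-\mu_c)=\mu_c$. ∎

## 5. Rounding with logarithmic loss

We first choose a fractional packing supported near one antidiagonal. We then round it with small error on intervals, and remove the remaining collisions by Galvin's theorem. All implied constants are absolute.

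**Lemma 4.** For each $s\ge1$ there is a fractional packing of sizes $\delta_1,\dots,\delta_s$ such that:

1. if $x_c(i,j)>0$, then $|i+j-k|\le6s$;
2. if row $a$ has $x_c$-sum less than 1, then $a\ge k-2s$.

*Proof.* Packings of these sizes exist by Theorem C. Choose one minimizing $\sum_{c,i,j}ij\,x_c(i,j)$. Call a cell *full* if $\sum_cx_c=1$ there. Each line has at most $s$ full cells. Recall that $k-s<\delta_c\le k$ for $c\le s$.

Suppose row $a$ has $x_c$-sum less than 1, and $x_c(i,j)>0$ with $i>a$. Then
$$(a,j)\text{ is full}, \tag{5}$$
since otherwise moving a little mass from $(i,j)$ to $(a,j)$ lowers the objective. So the mass of $x_c$ below row $a$ lies in at most $s$ columns. This gives $\delta_c\le a+s$, proving part 2.

Now let $x_c(i,j)>0$. Suppose also that $x_c(a,b)>0$ with $(a-i)(b-j)>0$. Both $(i,b)$ and $(a,j)$ lie in λ. One of them is full, since otherwise moving equal mass from $(i,j),(a,b)$ to $(i,b),(a,j)$ lowers the objective. So all such cells $(a,b)$ lie in at most $2s$ lines, and they carry $x_c$-mass at most $2s$.

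Applying this to the cells with $a>i$ and $b>j$ gives $\delta_c\le i+j+2s$. Hence $i+j\ge k-3s$.

By (5), at most $s$ rows above row $i$ have $x_c$-sum less than 1. The same holds for the columns to the left of column $j$. Inclusion–exclusion gives
$$\delta_c\ge(i-1-s)+(j-1-s)-2s.$$
Hence $i+j\le k+4s+2\le k+6s$. ∎

The next lemma uses iterated rounding in the style of Beck and Fiala [4] and of Karmarkar and Karp [10].

**Lemma 5.** Suppose $N\ge1$ variables with values in $[0,1]$ are partitioned into *groups*, each with sum 1. Suppose they are also partitioned, in two ways, into linearly ordered *chains*. Then they can be rounded to 0 or 1 so that each group still has sum 1, and the sum over each interval of each chain changes by $O(\log 2N)$.

*Proof.* Suppose $m>0$ variables are currently non-integral, and freeze the others. At most $m/2$ groups contain a non-integral variable. In each chain, cut the non-integral variables into consecutive blocks of exactly 8, leaving fewer than 8 at the end. There are at most $m/4$ blocks in total.

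Fixing all group sums and block sums defines a nonempty polytope in $[0,1]^m$ by at most $3m/4$ equations. Move to a vertex of this polytope. It has at most $3m/4$ non-integral coordinates. The sum over an initial segment of a chain changes by at most 7, so the sum over an interval changes by at most 14.

After $O(\log 2N)$ rounds, all variables are integral. ∎

### Proof of Theorem B

Take the packing from Lemma 4. For each row $i$ of λ, put $x_c(i,0)=1-\sum_{j\ge1}x_c(i,j)$. Our variables are the positive numbers $x_c(i,j)$ with $j\ge0$.

Divide the rows into *strips* of $s$ consecutive rows, the last possibly shorter. By Lemma 4, each strip has $O(s^3)$ variables. Apply Lemma 5 separately to each strip, with these groups and chains:

- a group consists of the variables with given $(i,c)$;
- a chain of the first kind consists of the variables with given $i$;
- a chain of the second kind consists of the variables with given $c$.

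Chains are ordered by $j$, with ties broken arbitrarily. The rounding selects one value $j=\pi(i,c)\in\{0,\dots,\lambda_i\}$ for each pair $(i,c)$. We claim that, for some positive integer $L=O(\log 2s)$,
$$|\{c:\pi(i,c)\ge j\}|\le\lambda_i-j+1+L\qquad(1\le j\le\lambda_i), \tag{6}$$
$$|\{i:1\le\pi(i,c)\le j\}|\le j+L\qquad(j\ge1), \tag{7}$$
$$|\{i:\pi(i,c)\ge1\}|\ge\delta_c-L. \tag{8}$$

Before rounding, the corresponding sums satisfy these bounds with $L=0$. Since a row lies in a single strip, (6) follows.

For (7), fix $c$ and $j$. Row $i$ contributes no rounding error unless its group $(i,c)$ has one variable with column in $\{1,\dots,j\}$ and another with column outside that set. If the latter column exceeds $j$, then Lemma 4 gives $|i+j-k|\le6s$. If it is column 0, then Lemma 4 gives $k-2s\le i\le k+6s$. These rows meet only $O(1)$ strips, so the total error is $O(\log 2s)$ in absolute value. This proves (7), and the case $j=\lambda_1$ of the same estimate proves (8).

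The last step adapts the treatment of "weakly Latin" tableaux in [5]. Form the bipartite graph between rows and colours with edge set
$$E=\{(i,c):\pi(i,c)\ge1\}.$$
Order $E$ linearly by π, breaking ties arbitrarily. In the line graph, direct each edge towards the later edges with the same row, and towards the earlier edges with the same colour. Every clique is acyclic, since its edges share a row or share a colour.

By (6) and (7), an edge $(i,c)$ with $\pi(i,c)=j$ has outdegree at most
$$(\lambda_i-j+L)+(j+L-1)=\lambda_i+2L-1.$$
So (F4) gives a proper edge colouring $g$ with
$$g(i,c)\in\{1-2L,\dots,\lambda_i\}. \tag{9}$$

Put $M_c=\{(i,g(i,c)):(i,c)\in E,\ g(i,c)\ge1\}$. These sets lie in λ, and they are disjoint matchings because $g$ is proper. For each $c$, at most $2L$ edges $(i,c)$ have $g(i,c)\le0$. By (8), $|M_c|\ge\delta_c-3L$. ∎

### Proof of Corollary D

Let λ be wide, so that $\delta=\lambda'$, and run the proof above with $s=\lambda_1$. For each $r\le s$, the first $r$ colours have total mass $\sum_i\min(r,\lambda_i)$. Row $i$ carries at most $\min(r,\lambda_i)$ of this mass, so it carries exactly that amount.

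Hence $x_c$ has sum 1 in row $i$ if $c\le\lambda_i$, and sum 0 otherwise. It follows that $E=\{(i,c):c\le\lambda_i\}$, which is the diagram of λ.

Write $g(i,c)+2L$ in the cell $(i,c)$. There is no repeat in any line, and by (9) the entries in row $i$ lie between 1 and $\lambda_i+2L$. ∎

## 6. Blow-ups: proof of Corollary E

For real $t\ge0$, put $\Phi(t)=\min_{i,j}\big(t(i+j)+f(i,j)\big)$. This function is piecewise linear with finitely many breakpoints, all rational.

For $\lambda[m]$, the expression minimized in (F1) is affine in each variable separately between consecutive multiples of $m$. Its minimum is therefore attained at multiples of $m$, which gives
$$\alpha_r(\lambda[m])=m^2\,\Phi(r/m).$$

Let $m_1$ be a common denominator of the breakpoints of Φ, and put $\nu=\lambda[m_1]$. For every $m$, the formula shows that $\alpha_r(\nu[m])$ is affine in $r$ between consecutive multiples of $m$, and that $\alpha_{mr}(\nu[m])=m^2\alpha_r(\nu)$. So $\delta(\nu[m])$ consists of the numbers $m\,\delta_c(\nu)$, each repeated $m$ times.

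By Theorem C, ν has a fractional packing $x$ of sizes $\delta(\nu)$. We may take it rational, since such packings form a rational polytope. Let $m_2$ be a common denominator of its values, and let $m$ be any multiple of $m_2$.

Take $m^2x_c(i,j)$ copies of each triple $(i,j,c)$. We split rows, columns and colours in turn, following Hilton's outline method [9], which is also used in [3].

1. For each $i$, the triples with first coordinate $i$ form a bipartite multigraph between columns and colours. Split it by (F3) among $m$ new rows. Each new row occurs exactly $m$ times with each column $j$ such that $(i,j)\in\nu$, and at most $m$ times with each colour.

2. For each $j$, split the resulting multigraph between new rows and colours among $m$ new columns, again by (F3). Each cell of $\nu[m]$ now has exactly one colour. The cells of colour $c$ form an $m$-bounded set of size $m^2\delta_c(\nu)$.

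3. By (F2), split that set into $m$ matchings of size $m\,\delta_c(\nu)$.

This is a Latin tableau of shape $\nu[m]=\lambda[m_1m]$ and type $\delta(\nu[m])$. By (F1), every dominated type also occurs. So we may take $m_0=m_1m_2$. ∎
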